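# Transfer operators, resonances, and the divisor of Selberg zeta functions with non-unitary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be any finitely generated, non-elementary, non-cocompact Fuchsian group, and let $\chi$ be any finite-dimensional representation with non-expanding cusp monodromy. We represent the Selberg zeta function $Z(s,\chi)$ as the Fredholm determinant of a transfer operator, continue the resolvent of the twisted Laplacian, and compute the order of $Z(s,\chi)$ at every point of $\mathbb C$ in terms of resonances and explicit local data. Two contributions appear that are absent for unitary twists, one from the cusps and one from the funnels. We deduce a quadratic bound on the number of resonances and a Hadamard factorization.

## 1. Introduction

The Selberg zeta function carries information between the closed geodesics of a hyperbolic surface and its Laplace resonances. Outside its half-plane of convergence it is usually studied either through the resolvent of the Laplacian or through transfer operators. The model for the second method in the presence of cusps is Mayer's treatment of the modular surface [Ma]. Morita [Mo] treated cofinite groups up to a correction factor, and Möller and Pohl [MP] treated cofinite Hecke triangle groups.

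Pohl [P1] included unitary representations $\chi$. For all Fuchsian Hecke triangle groups she proved that
$$Z(s,\chi)=\det(1-\mathcal L_{s,\chi}),\tag{1}$$
and concluded that $Z(\cdot,\chi)$ is meromorphic, with poles of bounded order in $\frac12(1-\mathbb N_0)$.

This result has since been extended in two directions. Fedosova and Pohl [FP] showed that the Euler product converges absolutely on a half-plane precisely when $\chi$ has non-expanding cusp monodromy. For these $\chi$ they proved (1) and meromorphic continuation, provided that $\Gamma$ admits a *strict transfer operator approach*. Pohl and Wabnitz [PW, W] constructed such approaches for a large class of groups.

In the other direction, Doll and Pohl [DP] determined the divisor of $Z(\cdot,\chi)$ for orbisurfaces of infinite area and *unitary* $\chi$. They extended [PP, BJP] and used the resolvent continuation and resonance bound of [DFP]. The unitary case of finite area is classical [V]. For non-unitary twists the divisor is known on compact orbisurfaces [FS, BFS], and Eisenstein series have been studied when $\chi$ is unitary at the cusps [DM]. A cohomological description of the divisor for convex cocompact groups is given in [BO].

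The survey [P2, Section 4] records two expectations: that transfer operator approaches exist for all non-compact geometrically finite orbisurfaces, and that the theorem of Doll and Pohl extends to non-expanding cusp monodromy.

In this article we treat all finitely generated, non-elementary, non-cocompact $\Gamma$ and all $\chi$ with non-expanding cusp monodromy. We prove (1) without further hypotheses, together with a bound $e^{C|s|^2}$ away from $\frac12\mathbb Z$ (Theorem 4.2). We do this directly, without passing through the axioms of [FP]. We then continue the twisted resolvent (Theorem 5.3) and prove that
$$\operatorname{ord}_{s_0}Z(\cdot,\chi)=m_\chi(s_0)+\operatorname{top}(s_0)+\operatorname{fun}(s_0)-\operatorname{cusp}(s_0)\qquad\text{for every }s_0\in\mathbb C\tag{2}$$
(Theorem 6.1). Here $m_\chi$ is the resonance multiplicity, and the other terms are explicit.

The unitary formula does not carry over unchanged. Jordan blocks at a cusp can create poles at $\frac32,\frac52,\dots$, and special eigenvalues at a funnel contribute additional zeros at $-\frac12,-\frac32,\dots$. Corollary 6.5 gives the resonance bound and the factorization, and Section 7 contains examples.

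Several ideas are borrowed. Sections 3 and 4 use cutting sequences [Se], acceleration at the cusps [MP, PW], Mayer's subtraction of Taylor polynomials combined with Lerch zeta functions [P1, FP], and singular value estimates in the spirit of [GLZ, NPS]. As in [PP, BJP, DP], we express $Z'/Z$ as a regularized trace of the resolvent. In place of their scattering theory we use a boundary value problem on a compact core, in the spirit of the gluing formula of [BFK]. This requires no self-adjointness.

## 2. Preliminaries

### 2.1. Hyperbolic geometry

Throughout, $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ is a finitely generated, non-elementary, non-cocompact Fuchsian group. Torsion is allowed. The orbisurface $X=\Gamma\backslash\mathbb H$ is the union of a compact core $K$ and finitely many disjoint closed ends $E$. Each end is a funnel bounded by a closed geodesic or a cusp bounded by a closed horocycle. Let $\widetilde K\subset\mathbb H$ be the preimage of $K$, and fix $o\in\widetilde K$. The *lifted ends* are disjoint half-planes and horoballs.

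For each end $E$ we fix a lift $\widetilde E$ and coordinates $(r,x)\in\mathbb R^2$ on $\mathbb H$ such that $\widetilde E=\{r\ge0\}$ and the metric is
$$dr^2+w(r)^2dx^2,\qquad w(r)=\cosh r\ \text{ (funnel)},\qquad w(r)=e^{-r}\ \text{ (cusp)}.$$
The stabilizer of $\widetilde E$ is generated by $g_E\colon(r,x)\mapsto(r,x+\ell_E)$. A cusp has area $\ell_E$, and we may make this number as small as we like by enlarging $K$.

For each of the $n_{\rm ell}$ elliptic points $\mathfrak e$ of $X$, let $q_{\mathfrak e}$ be its order and let $g_{\mathfrak e}\in\Gamma$ be the rotation by $2\pi/q_{\mathfrak e}$ about a lift. Let $\operatorname{eu}(X)$ be the Euler characteristic of the underlying topological surface. By Gauss–Bonnet,
$$\frac1{2\pi}\Big(|K|+\sum_{\text{cusps}}\ell_E\Big)=n_{\rm ell}-\operatorname{eu}(X)-\sum_{\mathfrak e}\frac1{q_{\mathfrak e}}.\tag{3}$$

### 2.2. Representations

Throughout, $\chi\colon\Gamma\to\mathrm{GL}(V)$ is a finite-dimensional complex representation with *non-expanding cusp monodromy*: for parabolic $p$, all eigenvalues of $\chi(p)$ have modulus $1$.

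For an end $E$, let $\Omega_E$ be the set of $\omega\in\mathbb C$ such that $e^{i\omega\ell_E}$ is an eigenvalue of $\chi(g_E)$. On the corresponding generalized eigenspace $V_\omega$ we write
$$\chi(g_E)=e^{i\ell_EA_\omega},\qquad A_\omega=\omega+N_\omega,\qquad N_\omega\text{ nilpotent}.$$
For a cusp, $\Omega_E\subset\mathbb R$. In this case we write $V_E:=V_0$ and $N_E:=N_0$, with $V_E=0$ if $1$ is not an eigenvalue.

The next estimate is of a type going back to Eichler; compare [FP, Section 3].

**Lemma 2.1.** *There are $C,c>0$ such that $\|\chi(g)\|\le Ce^{c\,d(o,go)}$ for all $g\in\Gamma$.*

*Proof.* The segment $[o,go]$ does not enter the interior of a lifted funnel. Distinct horoballs are uniformly separated. Hence the segment can be cut at points $z_i\in\widetilde K$ into $O(1+d(o,go))$ pieces, each of which has length at most $1$ or is a complete passage through one horoball.

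Choose $g_i\in\Gamma$ with $g_i^{-1}z_i$ in a fixed compact set, starting with $1$ and ending with $g$. For a short piece, $g_i^{-1}g_{i+1}$ lies in a fixed finite set. For a passage of length $t$ it equals $ag_E^nb$, with $a,b$ in a fixed finite set and $|n|\le Ce^{t/2}$. Since $\|\chi(g_E^n)\|\le C(1+|n|)^{\dim V}$, multiplying the bounds proves the claim. ∎

### 2.3. Degrees of poles

Let $F$ be a meromorphic family of operators with principal part $\sum_{k\ge1}F_k(s-s_0)^{-k}$. Its *degree* $\deg_{s_0}F$ is the rank of the block matrix $(F_{i+j-1})_{i,j\ge1}$. Equivalently, it is the dimension of the space of principal parts of $F(s)f(s)$, where $f$ ranges over holomorphic germs. So the degree does not increase when we add a holomorphic family or multiply by one on either side. We call $F$ *finitely meromorphic* if all its degrees are finite.

We use the following theorem of Gohberg and Sigal ([GS]; see also [DZ, Appendix C]). Let $F$ be a finitely meromorphic family of Fredholm operators on $\mathbb C$ that is invertible at some point. Then $F^{-1}$ is finitely meromorphic, and near any $s_0$,
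$$F(s)=U_1(s)\Big(\Pi_0+\sum_{j=1}^n(s-s_0)^{k_j}\Pi_j\Big)U_2(s).$$
Here $U_1,U_2$ are holomorphic and invertible, $k_j\in\mathbb Z$, and the $\Pi_j$ are complementary projections, of rank one for $j\ge1$. Moreover,
$$\operatorname{Tr}\operatorname{Res}_{s_0}\dot FF^{-1}=\sum_jk_j=\deg_{s_0}F^{-1}-\deg_{s_0}F.\tag{4}$$
A dot always denotes $\partial_s$.

### 2.4. Automorphic functions and resonances

A *section* is a function $f\colon\mathbb H\to V$ with $f(gz)=\chi(g)f(z)$ for all $g\in\Gamma$. The positive Laplacian $\Delta$ acts on sections componentwise. With $v=\sinh^2(d(z,z')/2)$, the kernel of $(\Delta-s(1-s))^{-1}$ on $\mathbb H$ is
$$G_s(z,z')=\frac{\Gamma(s)^2}{4\pi\Gamma(2s)}\,v^{-s}\,{}_2F_1(s,s;2s;-1/v).\tag{5}$$
It has a logarithmic singularity on the diagonal. The difference $G_s-G_t$ is continuous, with diagonal value $(\psi(t)-\psi(s))/2\pi$, where $\psi$ is the digamma function. See [I, B].

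A ball of radius $r$ contains $O(e^r)$ points of a given orbit, uniformly in its center. By Lemma 2.1, the series
$$R_s(z,z')=\sum_{g\in\Gamma}G_s(z,gz')\chi(g),\qquad R^E_s(z,z')=\sum_{g\in\langle g_E\rangle}G_s(z,gz')\chi(g)$$
therefore converge for $\operatorname{Re}s>c+1$. Away from their singularities they are $O(e^{c\,d(o,z)})$, locally uniformly in $z'$, and likewise with the variables exchanged.

We call a function *moderate* if it is $O(e^{c'd(o,z)})$ with an exponent $c'$ depending only on $(\Gamma,\chi)$. Only finitely many exponents will occur. By *large $s$* we mean sufficiently large real $s$.

For large $s$, a moderate solution of $\Delta u=s(1-s)u$ on $\mathbb H$ vanishes, because its mean over the circle of radius $r$ about $z$ is asymptotic to a nonzero constant times $e^{(s-1)r}u(z)$. Thus, if the smooth section $f$ has compact support in $X$, then $R_sf$ is the unique moderate solution of $(\Delta-s(1-s))u=f$. The same holds for $R_s^E$ on the cylinder $\langle g_E\rangle\backslash\mathbb H$.

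Theorem 5.3 continues $R_s\colon L^2_{\rm comp}\to H^1_{\rm loc}$ meromorphically. Its poles are the *resonances*, and their multiplicities are
$$m_\chi(s_0):=\deg_{s_0}R_s.$$
For $s_0\ne\frac12$ this is the usual rank of the residue of $(2s-1)R_s$. Indeed, in the local coordinate $s(1-s)$, each further polar coefficient arises from the previous one by applying $\Delta-s_0(1-s_0)$ on either side.

### 2.5. Selberg zeta functions

Let $\ell(h)$ be the translation length of a hyperbolic $h\in\Gamma$, and write $h=h_0^{k(h)}$ with $h_0$ primitive. By [FP, Theorem A and Proposition C], $|\operatorname{tr}\chi(h)|$ grows at most exponentially in $\ell(h)$, and
$$Z(s,\chi):=\prod_{[h]\text{ primitive}}\prod_{k\ge0}\det\big(1-\chi(h)e^{-(s+k)\ell(h)}\big)$$
converges for $\operatorname{Re}s\gg1$. There we have the absolutely convergent expansion
$$\log Z(s,\chi)=-\sum_{[h]\text{ hyperbolic}}\frac{\operatorname{tr}\chi(h)}{k(h)}\,\frac{e^{-s\ell(h)}}{1-e^{-\ell(h)}}.\tag{6}$$

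## 3. Discretizations and transfer operators

### 3.1. Walls and the slow system

Cut $K$ into discs, each containing at most one elliptic point, along finitely many disjoint simple arcs that end on $\partial K$ and avoid the elliptic points. The lifted arcs cut the simply connected set $\widetilde K$ into compact pieces. The dual graph is thus a tree, on which $\Gamma$ acts with finite stabilizers.

Each lifted arc $\alpha$ joins two lifted ends $B,B'$. If $B\ne B'$, we call the complete geodesic perpendicular to $\partial B$ and $\partial B'$ a *wall*. Coinciding walls are counted once. Each wall consists of a compact segment and two rays running straight out of lifted ends. So the walls form a locally finite family with finitely many $\Gamma$-orbits. Their endpoints are parabolic or ordinary points, and hence are not fixed by hyperbolic elements. In particular, $\Gamma$ acts freely on oriented walls.

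**Lemma 3.1.**

1. *Distinct walls are disjoint, and any common endpoint is parabolic.*
2. *The axis of every hyperbolic element crosses a wall, and every parabolic point is an endpoint of a wall.*
3. *Each component of the complement of the walls has finitely many sides.*

*Proof.* (1) If two walls involve four distinct lifted ends, the two connected sets $B\cup\alpha\cup B'$ are disjoint. The pairs of endpoints are then distinct and unlinked. If the walls share a lifted end $B$, both are perpendicular to $\partial B$. They are then disjoint, and they can share an endpoint only if it is the center of the horoball $B$.

(2) An element $g$ of infinite order translates along a line in the tree. Let $\alpha$ be dual to an edge of this line. It separates $g^no$ from $g^{-n}o$ in $\widetilde K$ for all large $n$. We have $B\neq B'$, since otherwise one side of $\alpha$ would be compact. Prolong $\alpha$ inside $B\cup B'$ to a curve that agrees with its wall outside a compact set. This shows that $\lim g^no$ and $\lim g^{-n}o$ lie in opposite closed boundary intervals of the wall. Both claims follow.

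(3) Let $g$ have infinite order, and take the wall provided by (2). Its $\langle g\rangle$-translates cut $\mathbb H$ into strips, none of which is $g$-invariant. So the stabilizer of a component is a Fuchsian torsion group, hence finite. Two $\Gamma$-equivalent sides, both oriented inwards, differ by an element of this stabilizer. As there are finitely many orbits of walls, (3) follows. ∎

We orient walls transversally and write $I(\gamma)$ for the open boundary interval ahead of the oriented wall $\gamma$. A *step* is a pair $\sigma=(\gamma,\gamma')$ with $I(\gamma')\subsetneq I(\gamma)$ and no wall in between. By Lemma 3.1, only finitely many steps start at a given wall. The finitely many orbits of steps form the alphabet of the slow system.

### 3.2. The fast system

If $\gamma$ and $\gamma'$ share an endpoint, we call it the *pivot* of the step $(\gamma,\gamma')$. Consecutive steps $(\gamma,\gamma')$ and $(\gamma',\gamma'')$ are *linked* if both have a pivot and the pivots agree. We write $\sigma\to\sigma'$ if there are consecutive steps
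$$\sigma=\sigma_0,\ \sigma_1,\ \dots,\ \sigma_n=\sigma',\qquad \sigma_i=(\gamma_i,\gamma_{i+1}),\quad n\ge1,\tag{7}$$
such that $\sigma_0,\sigma_1$ are not linked, while $\sigma_i,\sigma_{i+1}$ are linked for $1\le i<n$. This sequence is determined by $\sigma$ and $\sigma'$.

For $\sigma=(\gamma,\gamma')$, consider the finitely many steps $(\gamma',\gamma'')$ that are not linked to $\sigma$. If there are none, we discard $\sigma$ as a source or target of $\to$. Otherwise each $\overline{I(\gamma'')}$ is a compact subset of $I(\gamma)$, and we let $F_\sigma\subset I(\gamma)$ be the smallest compact interval containing all of them. Let $J_\sigma$ be the open $1$-neighborhood of $F_\sigma$ in the Poincaré metric of $I(\gamma)$. On an interval $(a,b)$, this Möbius invariant metric is $(b-a)\,dx/((x-a)(b-x))$.

**Lemma 3.2.** *For each $\sigma$, the intervals $J_{\sigma'}$ with $\sigma\to\sigma'$ lie in one compact subset of $J_\sigma$.*

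*Proof.* In the notation (7), $F_{\sigma'}\subset\overline{I(\gamma_2)}\subset F_\sigma$ and $I(\gamma_n)\subset I(\gamma_1)\subsetneq I(\gamma_0)$. On $I(\gamma_1)$, the ratio of the metric of $I(\gamma_0)$ to that of $I(\gamma_1)$ is less than $1$. It tends to $0$ at any endpoint of $I(\gamma_1)$ that lies in $I(\gamma_0)$. Since $J_\sigma$ is relatively compact in $I(\gamma_0)$, the ratio is at most some $\theta_\sigma<1$ on $J_\sigma\cap I(\gamma_1)$.

A point of $J_{\sigma'}$ is joined to $F_\sigma$ by a segment of length less than $1$ in $I(\gamma_n)$, hence also in $I(\gamma_1)$ and in $I(\gamma_0)$. This segment therefore lies in $J_\sigma\cap I(\gamma_1)$, and so its length in $I(\gamma_0)$ is less than $\theta_\sigma$. ∎

### 3.3. Weighted transfer operators

Let $\mathcal A$ be a set of representatives for the orbits of the remaining steps. For $a,b\in\mathcal A$ put $\mathcal G_{ab}=\{g\in\Gamma: a\to gb\}$. Choose $c_a\in\mathrm{PSL}_2(\mathbb R)$ mapping $(-1,1)$ onto $J_a$, and put $\hat g=c_a^{-1}gc_b$ for $g\in\mathcal G_{ab}$. By Lemma 3.2 there is $\rho<1$ such that every $\hat g$ maps the unit disc $\mathbb D$ into $\rho\mathbb D$.

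On the sum of Hardy spaces $\bigoplus_{a\in\mathcal A}H^2(\mathbb D;V)$ we define
$$(\mathcal L_{s,\chi}f)_b(z)=\sum_{a\in\mathcal A}\sum_{g\in\mathcal G_{ab}}\hat g'(z)^s\,\chi(g)^{-1}f_a(\hat gz).$$
The logarithm of $\hat g'$ is taken to be real on $(-1,1)$.

**Lemma 3.3.** *Each $\mathcal G_{ab}$ is the disjoint union of a finite set and finitely many sequences $(p^ng)_{n\ge0}$ with $p$ parabolic. For each sequence,*
$$\widehat{p^ng}\,z=\xi+\frac{\beta}{n+h(z)},$$
*where $\xi\in[-\rho,\rho]$, $\beta\in\mathbb R\setminus\{0\}$, and $h$ is a real Möbius map taking $\overline{\mathbb D}$ to a compact subset of $\{\operatorname{Re}z>0\}$.*

*Proof.* Take $\sigma_0=a$ in (7). There are finitely many choices of $\sigma_1$. If $\sigma_1$ has no pivot, then $n=1$. Otherwise $\gamma_1,\gamma_2,\dots$ are the successive walls ending at the pivot. Then $\sigma_{i+m}=p\sigma_i$ for all $i\ge1$, with some $m\ge1$ and some parabolic $p$ fixing the pivot. This proves the first claim.

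Let $\xi$ be the pivot in the chart $c_a$. In this chart, $p$ adds a nonzero constant $1/\beta$ to $1/(z-\xi)$. This gives the formula with $h=\beta/(\hat g-\xi)$, and letting $n\to\infty$ shows $|\xi|\le\rho$. The intervals $p^ng\overline{J_b}$ lie in $I(\gamma_1)\cap J_a$, hence strictly on one side of the pivot. So $n+h(x)$ is finite and has the same sign for all $n\ge0$ and $x\in[-1,1]$. That sign must be positive. Finally, $h(\overline{\mathbb D})$ is the disc with diameter $h([-1,1])$. ∎

## 4. The fast system and the Selberg zeta function

Let $\mu_1\ge\mu_2\ge\dots$ denote singular values. Constants $C$ may change from line to line, but depend only on $(\Gamma,\chi)$ and the choices above.

**Theorem 4.1.**

1. *For $\operatorname{Re}s>\frac12\dim V$, the series defining $\mathcal L_{s,\chi}$ converges absolutely in trace norm. It extends to a finitely meromorphic family on $\mathbb C$ of nuclear operators of order $0$. The poles are simple and lie in $\frac12\mathbb Z$.*
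2. *If $\operatorname{dist}(2s,\mathbb Z)\ge\frac1{10}$, then $\sum_n\log(1+\mu_n(\mathcal L_{s,\chi}))\le C(1+|s|)^2$.*

*Proof.* Fix $\rho<\rho'<1$. Then $\mathcal L_{s,\chi}=\mathcal M_s\mathcal J$, where $\mathcal J$ is restriction to $\bigoplus H^2(\rho'\mathbb D;V)$ and $\mathcal M_s$ is given by the same formula as $\mathcal L_{s,\chi}$. The singular values of $\mathcal J$ decay exponentially. It thus suffices to study $\mathcal M_s$ in operator norm.

Let $T\ge2$ be an integer and let $|s|\le T$. Each of the finitely many isolated terms of $\mathcal M_s$ is entire, with norm at most $e^{CT}$. A sequence from Lemma 3.3 contributes
$$f\mapsto(-\beta h')^s\chi(g)^{-1}\sum_{n\ge0}(n+h)^{-2s}\chi(p)^{-n}f\Big(\xi+\frac\beta{n+h}\Big).\tag{8}$$
This converges absolutely for $2\operatorname{Re}s>\dim V$, because $\|\chi(p)^{-n}\|=O(n^{\dim V-1})$.

Put $M=2T+\dim V+1$ and write
$$f(\xi+t)=\sum_{m<M}f_mt^m+t^Mf^{[M]}(t).$$
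Cauchy's formula bounds the $f_m$, and $f^{[M]}(t)$ for $|\xi+t|\le\rho$, by $e^{CT}\|f\|$. The contribution of $f^{[M]}$ to (8) is therefore holomorphic in $|s|<T$, with norm at most $e^{CT}$ for $|s|\le T$.

The entries of $\chi(p)^{-n}$ are linear combinations of $\lambda^nn^j$ with $|\lambda|=1$ and $j<\dim V$. Expand $n^j=((n+h)-h)^j$. The Taylor polynomial then contributes $O(T)$ terms
$$(-\beta h')^s\,\beta^m\,h^{i}\,\zeta(2s+m-l,\lambda,h)\,Bf_m,\qquad 0\le i,l<\dim V,\tag{9}$$
where $\lambda$ and $B\in\operatorname{End}V$ range over fixed finite sets. Here
$$\zeta(u,\lambda,h)=\sum_{n\ge0}\frac{\lambda^n}{(n+h)^u}=\frac{\Gamma(1-u)}{2\pi i}\int_{\mathcal C_r}\frac{t^{u-1}e^{ht}}{1-\lambda e^t}\,dt\tag{10}$$
is the Lerch zeta function. The contour $\mathcal C_r$ comes from $-\infty$, runs positively around $|t|=r$ for a small fixed $r$, and returns to $-\infty$. As a function of $u$, (10) is holomorphic except for at most a simple pole at $u=1$. The operators (9) have finite rank, and $T$ is arbitrary. This proves (1).

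For (2), note that $u=2s+m-l$ satisfies $|u|\le CT$ and $\operatorname{dist}(u,\mathbb Z)\ge\frac1{10}$. If $\operatorname{Re}u\ge2$, the series in (10) is at most $e^{CT}$. Suppose that $\operatorname{Re}u<2$, and put $u_-=\max(0,-\operatorname{Re}u)$. Then $|\Gamma(1-u)|\le C(CT)^{u_-}$.

Given an integer $1\le k\le T$, enlarge $r$ to a value in $[k,k+1]$ for which the circle stays at distance at least $\frac14$ from the zeros of $1-\lambda e^t$. The new contour integral is at most $e^{CT}k^{-u_-}$. We pick up $O(k)$ residues, each a multiple of $e^{t_0h}$, where $\lambda e^{t_0}=1$ and $0<|t_0|<r$. Their total contribution to (9), over all $m$, takes values in the span of the functions
$$(-\beta h')^sh^ie^{t_0h}v,\qquad v\in V.$$
This span has dimension $O(k)$. For $k=0$ we keep the original contour. Hence, for $0\le k\le T$,
$$\mathcal M_s=(\text{operator of rank}\le Ck)+\Big(\text{operator of norm}\le\big(\tfrac{CT}{k+1}\big)^{CT}\Big).$$
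The first $CT$ singular values therefore contribute at most
$$CT\sum_{k=0}^T\log\frac{CT}{k+1}=O(T^2).$$
Taking $k=T$ and using the decay for $\mathcal J$, we obtain $\mu_n(\mathcal L_{s,\chi})\le e^{CT-n/C}$ for the remaining $n$. These also contribute $O(T^2)$. ∎

**Theorem 4.2.** *For $\operatorname{Re}s\gg1$ we have*
$$Z(s,\chi)=\det(1-\mathcal L_{s,\chi}).$$
*Hence $Z(\cdot,\chi)$ extends meromorphically to $\mathbb C$, and $|Z(s,\chi)|\le e^{C(1+|s|)^2}$ whenever $\operatorname{dist}(2s,\mathbb Z)\ge\frac1{10}$.*

*Proof.* The diagonal terms of $\mathcal L_{s,\chi}^n$ correspond to the chains $a\to\dots\to ha$ with $n$ arrows, where $a\in\mathcal A$ and $h\in\Gamma$. Such an $h$ maps $\overline{J_a}$ into $J_a$ and is thus hyperbolic. A weighted composition operator $f\mapsto W\cdot f\circ\phi$ with $\phi(\overline{\mathbb D})\subset\mathbb D$ has trace $\operatorname{tr}W(z_0)/(1-\phi'(z_0))$, where $z_0$ is the fixed point of $\phi$ [R]. So the chain contributes
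$$\operatorname{tr}\chi(h^{-1})\,\frac{e^{-s\ell(h)}}{1-e^{-\ell(h)}}$$
to $\operatorname{Tr}\mathcal L^n_{s,\chi}$.

To count the chains, let $h$ be any hyperbolic element. By Lemma 3.1, the walls crossed by its axis, oriented towards the attracting fixed point, form an $h$-invariant bi-infinite sequence of consecutive steps. Call a step *marked* if it is not linked to its successor. Marked steps exist, since otherwise $h$ would fix the common pivot. Successive marked steps are related by $\to$, and $h$ shifts them by some number $n(h)\ge1$ of places.

Conversely, extend a chain $a\to\dots\to ha$ periodically. Each of its walls $\gamma$ satisfies $hI(\gamma)\subsetneq I(\gamma)$, and its endpoints are not fixed by $h$. Hence $\gamma$ crosses the axis of $h$. Since no wall lies between two consecutive walls of the chain, the extended chain is exactly the sequence of marked steps of $h$.

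The group $\Gamma$ acts freely on steps. So the chains belonging to the class $[h]$ correspond to the marked steps of $h$ modulo its centralizer $\langle h_0\rangle$. There are $n(h)/k(h)$ of them, and each has $n(h)$ arrows. After the substitution $h\mapsto h^{-1}$, formula (6) becomes
$$\log Z(s,\chi)=-\sum_{n\ge1}\frac1n\operatorname{Tr}\mathcal L^n_{s,\chi},$$
with absolute convergence for $\operatorname{Re}s\gg1$. The identity $\det(1-y\mathcal L)=\exp(-\sum y^n\operatorname{Tr}\mathcal L^n/n)$, valid for small $y$, therefore extends to $y=1$. The remaining claims follow from Theorem 4.1 and Weyl's inequality $|\det(1-\mathcal L)|\le\prod(1+\mu_n(\mathcal L))$. ∎

## 5. The ends and the resolvent

### 5.1. Outgoing solutions

Near $\widetilde E$, a section has a Fourier expansion
$$u=\sum_{\omega\in\Omega_E}e^{iA_\omega x}u_\omega(r),\qquad u_\omega(r)\in V_\omega.$$
For cusps, such expansions are studied in [FPR]. The equation $\Delta u=s(1-s)u$ becomes
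$$w^{-1}(wu_\omega')'=\big(w^{-2}A_\omega^2+s(s-1)\big)u_\omega.\tag{11}$$
We define a matrix solution $\Phi_\omega(s,r)$ with $\Phi_\omega(s,0)=1$, and we put
$$\Lambda_\omega(s):=-\partial_r\Phi_\omega(s,0),\qquad \nu:=s-\tfrac12.$$
In the first two cases below we give a scalar solution $\varphi(s,\omega,r)$ with $\varphi(s,\omega,0)=1$, and the function $\Lambda(s,\omega)=-\partial_r\varphi(s,\omega,0)$. The matrices $\Phi_\omega$ and $\Lambda_\omega$ arise by substituting $A_\omega$ for $\omega$.

*Funnels.* Here $\varphi$ is proportional to
$$(\cosh r)^{-s}\,{}_2F_1\big(\tfrac{s+i\omega}2,\tfrac{s-i\omega}2;s+\tfrac12;\cosh^{-2}r\big).$$
Gauss's connection formula at the argument $1$ gives
$$\Lambda(s,\omega)=2\,\frac{\Gamma(\frac{s+1+i\omega}2)\,\Gamma(\frac{s+1-i\omega}2)}{\Gamma(\frac{s+i\omega}2)\,\Gamma(\frac{s-i\omega}2)}.\tag{12}$$

*Cusps, $\omega\ne0$.* With $a=\pm\omega$ and $\operatorname{Re}a>0$,
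$$\varphi=e^{r/2}\,\frac{K_\nu(ae^r)}{K_\nu(a)},\qquad\Lambda(s,\omega)=-\frac12-\frac{aK_\nu'(a)}{K_\nu(a)}.\tag{13}$$

*Cusps, $\omega=0$.* Here $\Phi_0(s,r)=\Psi(s,r)\Psi(s,0)^{-1}$, where $\Psi$ is the finite sum
$$\Psi(s,r)=\sum_{j\ge0}\frac{N_E^{2j}\,e^{(1-s+2j)r}}{4^j\,j!\,(\frac32-s)_j}.\tag{14}$$
Note that $\det\Psi(s,0)=1$.

For large $s$, the moderate solutions of (11) on $r\ge0$ are exactly the functions $\Phi_\omega v$ with $v\in V_\omega$. Indeed, these functions decay. There are no others because the system is triangular, and in each scalar equation every solution independent of the decaying one grows at least like $e^{(s-1)r}$.

Apply Stirling's formula to (12), where the first-order corrections of the two gamma quotients cancel. Apply the large-argument expansion of $K_\nu$ to (13). In both cases $\Lambda(s,\omega)=\pm\omega+O(|\omega|^{-1})$ as $\operatorname{Re}\omega\to\pm\infty$ with $\operatorname{Im}\omega$ bounded, locally uniformly in $s\in\mathbb C$. By Cauchy's estimates,
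$$\Lambda_\omega(s)=\pm A_\omega+O(|\omega|^{-1}),\qquad\dot\Lambda_\omega(s)=O(|\omega|^{-1}).\tag{15}$$
Consequently the Dirichlet-to-Neumann operator
$$\Lambda(s):=\bigoplus_E\bigoplus_{\omega\in\Omega_E}\Lambda_\omega(s)\colon H^{1/2}(\partial K)\to H^{-1/2}(\partial K)$$
is finitely meromorphic on $\mathbb C$. For fixed large $t$, the family $\Lambda(s)-\Lambda(t)$ is meromorphic with values in the trace class, since its blocks have norm $O(|\omega|^{-2})$ between these spaces.

**Lemma 5.1.** *For large $s$,*
$$(2s-1)\int_0^\infty\Phi_\omega^2\,w\,dr=\dot\Lambda_\omega(s)\qquad\text{and}\qquad\int_0^\infty\|\Phi_\omega\|^2w\,dr=O(1+|\omega|).$$

*Proof.* All matrices involved commute. Integrating the derivative of the Wronskian in (11) gives
$$\Lambda_\omega(s)-\Lambda_\omega(t)=\big(s(s-1)-t(t-1)\big)\int_0^\infty\Phi_\omega(s,r)\Phi_\omega(t,r)\,w\,dr.$$
Letting $t\to s$ proves the identity. For the scalar solutions, integration by parts gives
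$$\Lambda(s,\omega)=\int_0^\infty\Big(|\varphi'|^2+\big(w^{-2}\omega^2+s(s-1)\big)|\varphi|^2\Big)w\,dr.$$
If $|\operatorname{Re}\omega|$ is large and $\operatorname{Im}\omega$ is bounded, then $\operatorname{Re}\omega^2\ge0$. Taking real parts yields $\int|\varphi|^2w\,dr=O(|\omega|)$. Cauchy's formula in $\omega$ transfers this bound to $\Phi_\omega$. ∎

### 5.2. The boundary value problem on the core

Let $\mathcal H$ be the space of $H^1$-sections over $K$. Let $\mathcal H'$ be the dual of the corresponding space for the contragredient representation. Define $P(s)\colon\mathcal H\to\mathcal H'$ by
$$\langle P(s)u,v\rangle=\int_K\big(\langle\nabla u,\nabla v\rangle+s(s-1)\langle u,v\rangle\big)+\int_{\partial K}\langle\Lambda(s)u,v\rangle.$$
Denote the inclusions by $\iota\colon\mathcal H\to L^2(K)$ and $\iota'\colon L^2(K)\to\mathcal H'$. Let $\mathsf b\colon\mathcal H\to H^{1/2}(\partial K)$ be the boundary trace, and let $\mathsf b'\colon H^{-1/2}(\partial K)\to\mathcal H'$ be the transpose of the contragredient boundary trace. Then
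$$P(s)=P_0+s(s-1)\,\iota'\iota+\mathsf b'\Lambda(s)\mathsf b\tag{16}$$
with $P_0$ independent of $s$.

**Lemma 5.2.** *The family $P(s)$ is Fredholm of index $0$ and has a finitely meromorphic inverse. For large $s$, the operators $\iota P(s)^{-1}\iota'$ and $S(s):=\mathsf bP(s)^{-1}\mathsf b'$ have the kernels $R_s|_{K\times K}$ and $R_s|_{\partial K\times\partial K}$.*

*Proof.* Choose a smooth Hermitian metric on the flat bundle over $K$ for which the Fourier modes on $\partial K$ are orthogonal. Use it to identify the bundle antilinearly with its dual. By (15), the real part of the resulting sesquilinear form is at least
$$c\|u\|_{H^1}^2-C\|u\|^2_{L^2(K)}-C\|u\|^2_{L^2(\partial K)}.$$
At a pole, the same holds for the regular part of $P$. The two subtracted terms are compact, so $P(s)$ is Fredholm of index $0$.

Let $s$ be large, and let $f$ be smooth with support in the interior of $K$. Then $u=R_sf$ is moderate and solves the homogeneous equation in the ends. Hence $\partial_ru=-\Lambda(s)u$ on $\partial K$, and Green's formula gives $P(s)(u|_K)=\iota'f$. These elements $\iota'f$ are dense in $\mathcal H'$. So $P(s)$ is surjective and therefore invertible, and the first kernel is as stated. Section 2.3 now gives the meromorphic inverse.

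Let $\phi$ be a smooth section over $\partial K$. Then $\mathsf b'\phi$ is a weak limit of $\iota'f_k$, where $f_k=\delta_k(r)\phi(x)$ and $\delta_k$ is an approximate identity supported in $r<0$. Since $R_s$ has only a logarithmic singularity, $R_sf_k$ converges uniformly on $K$ to $\int_{\partial K}R_s(\cdot,z')\phi(z')\,dz'$. This identifies the second kernel. ∎

**Theorem 5.3.** *The resolvent $R_s\colon L^2_{\rm comp}\to H^1_{\rm loc}$ extends finitely meromorphically to $\mathbb C$. For every choice of $K$ and every $s_0$,*
$$m_\chi(s_0)=\deg_{s_0}P^{-1}.$$

*Proof.* We first continue $R^E_s$. Let $z,z'$ lie in a compact set and let $\pm n$ be large. For a cusp, $\sinh^2(d(z,g_E^nz')/2)$ is $n^2$ times a polynomial in $1/|n|$. For a funnel, it is $e^{|n|\ell_E}$ times a polynomial in $e^{-|n|\ell_E}$. In both cases the coefficients are smooth in $z,z'$ and the constant term is positive.

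Insert this into (5) and expand to any finite order in the small variable. The main terms sum to Lerch zeta functions or to matrix geometric series. The remainders converge, with their derivatives, on half-planes that exhaust $\mathbb C$. Thus $R^E_s$ is meromorphic.

Next we glue, as in [GZ]. Let $\eta(r)$ be a cutoff that equals $1$ near $E$ and vanishes outside the union of $E$ and a thin collar. Let $s$ be large. Uniqueness of moderate solutions gives
$$\eta R_sf=R_s^E\big(\eta f+[\Delta,\eta]R_sf\big)\qquad(\operatorname{supp}f\subset K),$$
$$R_sf=\eta R^E_sf-R_s[\Delta,\eta]R^E_sf\qquad(\operatorname{supp}f\subset E).$$
The commutator is a first-order operator supported in $K$. So Lemma 5.2 and the first identity continue $R_sf$ for $f$ supported in $K$. The second identity then continues it for all compactly supported $f$.

The identities $(\Delta-s(1-s))R_s=1=R_s(\Delta-s(1-s))$ on test sections persist. The kernel of each polar coefficient at $s_0$ is therefore annihilated, in each variable, by a power of $\Delta-s_0(1-s_0)$. By elliptic regularity it is real-analytic on $\mathbb H\times\mathbb H$.

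The rank of a matrix-valued real-analytic kernel is detected by the minors formed from its values. It is thus unchanged by restriction to $U\times U$, for any nonempty open $U$. Hence $\deg_{s_0}R_s=\deg_{s_0}\iota P^{-1}\iota'$. This equals $\deg_{s_0}P^{-1}$, because $\iota$ is injective and $\iota'$ has dense range. ∎

## 6. The divisor

We define three integer-valued functions on $\mathbb C$. Each vanishes at all points not listed.

For $n\in\mathbb N_0$, put
$$\operatorname{top}(-n)=(2n+1)\dim V\,\big(n_{\rm ell}-\operatorname{eu}(X)\big)-\sum_{\mathfrak e}\sum_{j=-n}^n\dim\ker\big(\chi(g_{\mathfrak e})-e^{2\pi ij/q_{\mathfrak e}}\big).$$
For $k\in\mathbb N$, put
$$\operatorname{fun}(\tfrac12-k)=\sum_{\text{funnels }E}\ \sum_{j=0}^{2k-1}\dim\ker\big(\chi(g_E)-e^{(\frac12-k+j)\ell_E}\big).$$
For $k\in\mathbb Z$, put
$$\operatorname{cusp}(\tfrac12+k)=\sum_{\text{cusps }E}\begin{cases}\dim V_E,&k\le0,\\ \operatorname{rank}N_E^{2k},&k\ge1.\end{cases}$$

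**Theorem 6.1.** *Let $\Gamma$ be a finitely generated, non-elementary, non-cocompact Fuchsian group, and let $\chi$ be a finite-dimensional representation with non-expanding cusp monodromy. Then for every $s_0\in\mathbb C$,*
$$\operatorname{ord}_{s_0}Z(\cdot,\chi)=m_\chi(s_0)+\operatorname{top}(s_0)+\operatorname{fun}(s_0)-\operatorname{cusp}(s_0).$$

The proof consists of a trace identity and a computation of the residues of its terms.

### 6.1. A trace identity

Fix a large $t$ and put
$$\Theta(s)=(2s-1)\operatorname{Tr}\big(\iota(P(s)^{-1}-P(t)^{-1})\iota'\big)+\operatorname{Tr}\big(\dot\Lambda(s)S(s)\big).$$
Both operators are meromorphic with values in the trace class. For the second this follows from (15). For the first, write
$$P(s)^{-1}-P(t)^{-1}=P(s)^{-1}\big(P(t)-P(s)\big)P(t)^{-1}$$
and use (16). The operator $\Lambda(t)-\Lambda(s)$ is of trace class, and $\iota,\iota'$ belong to the Schatten class of exponent $4$ because $\dim K=2$.

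Cyclicity of the trace gives $\operatorname{Res}_{s_0}\Theta=\operatorname{Tr}\operatorname{Res}_{s_0}\dot PP^{-1}$. Since $\mathsf b$ is surjective and $\mathsf b'$ is injective, $\deg_{s_0}P=\deg_{s_0}\Lambda$. By (4) and Theorem 5.3,
$$\operatorname{Res}_{s_0}\Theta=m_\chi(s_0)-\sum_E\sum_{\omega\in\Omega_E}\deg_{s_0}\Lambda_\omega.\tag{17}$$

We now introduce the local terms. For an elliptic point put
$$\mathcal E_{\mathfrak e}(s)=\frac1{q_{\mathfrak e}}\sum_{k=1}^{q_{\mathfrak e}-1}\operatorname{tr}\chi(g_{\mathfrak e}^k)\int_0^\infty\frac{e^{-\nu u}\cosh(u/2)}{\cosh u-\cos(2\pi k/q_{\mathfrak e})}\,du.$$

For a funnel, let
$$Z_E(s)=\prod_{\pm}\prod_{k\ge0}\det\big(1-\chi(g_E)^{\pm1}e^{-(s+k)\ell_E}\big)$$
be the zeta function of its cylinder, which is entire. Put
$$\mathcal B_E=\frac12\frac{Z_E'}{Z_E}-\frac12\sum_{\omega\in\Omega_E}\operatorname{tr}\big(\dot\Lambda_\omega\Lambda_\omega^{-1}\big).$$

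For a cusp put
$$H_s(a)=(2s-1)\int_a^\infty G_s(i,i+u)\,du,\qquad C_E(s)=\sum_{n\ne0}\frac{\operatorname{tr}\chi(g_E^n)}{|n|}\,H_s(|n|\ell_E),$$
$$\mathcal B_E(s)=-C_E(s)-\frac{\dim V_E}{2s-1}-\sum_{\omega\in\Omega_E\setminus\{0\}}\dim V_\omega\;\dot\Lambda(s,\omega)\,I_\nu(|\omega|)K_\nu(|\omega|).$$
In both sums over $\omega$, the terms are $O(|\omega|^{-2})$ locally uniformly in $s$. So these sums are meromorphic on $\mathbb C$.

**Proposition 6.2.** *There is a constant $c_0$ such that, for large $s$,*
$$\frac{Z'}{Z}(s,\chi)=\Theta(s)+(2s-1)\Big(\frac{|K|\dim V}{2\pi}\,\psi(s)+c_0\Big)-\sum_{\mathfrak e}\mathcal E_{\mathfrak e}(s)+\sum_E\mathcal B_E(s).$$

*Proof.* Put $W^E=R_s-R^E_s$. This kernel is smooth on a neighborhood of $\widetilde E\times\widetilde E$. We evaluate
$$\mathcal T=(2s-1)\Big(\int_K\sum_{g\ne1}G_s(z,gz)\operatorname{tr}\chi(g)\,dz+\sum_E\int_E\operatorname{tr}W^E(z,z)\,dz\Big)$$
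in two ways.

*Geometric evaluation.* Group the elements into conjugacy classes and unfold. We use the classical orbital integrals [I, Chapter 10] for the kernel $(2s-1)G_s$, whose associated Fourier-side test function is $e^{-\nu|u|}$.

A hyperbolic class, integrated over all of $X$, contributes
$$\operatorname{tr}\chi(h)\,\frac{\ell(h_0)e^{-s\ell(h)}}{1-e^{-\ell(h)}}.$$
By (6), these terms add up to $Z'/Z$. On a funnel $E$ the powers of $g_E$ are omitted. As $E$ is one of the two symmetric halves of its cylinder, this removes $\frac12Z_E'/Z_E$. The elliptic classes contribute $\sum\mathcal E_{\mathfrak e}$.

For a cusp, the class of $g_E^n$ unfolds to the cylinder with $E$ removed. With $y=e^r$ it contributes
$$(2s-1)\operatorname{tr}\chi(g_E^n)\,\ell_E\int_0^1G_s(iy,iy+n\ell_E)\,\frac{dy}{y^2}=\frac{\operatorname{tr}\chi(g_E^n)}{|n|}H_s(|n|\ell_E).$$
Since $G_s>0$, the same computation with $|\operatorname{tr}\chi|$ justifies the rearrangements for large $s$. Thus
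$$\mathcal T=\frac{Z'}Z-\frac12\sum_{\text{funnels}}\frac{Z_E'}{Z_E}+\sum_{\mathfrak e}\mathcal E_{\mathfrak e}+\sum_{\text{cusps}}C_E.\tag{18}$$

*Spectral evaluation.* The trace class operator $\iota(P(s)^{-1}-P(t)^{-1})\iota'$ has the continuous kernel $R_s-R_t$. Its trace is therefore the integral over the diagonal. By Section 2.4, the integral over $K$ in $\mathcal T$ equals
$$\operatorname{Tr}\big(\iota(P(s)^{-1}-P(t)^{-1})\iota'\big)+\frac{|K|\dim V}{2\pi}\psi(s)+c_0,\tag{19}$$
with $c_0$ independent of $s$.

For fixed $r,r'\ge0$, regard $W^E$ as an integral operator in $x$, with Fourier blocks $W_{\omega\omega'}(r,r')$. The kernel solves the eigenvalue equation and is moderate in each variable. Applying Section 5.1 to (11) and to its transpose gives
$$W_{\omega\omega}(r,r')=\Phi_\omega(s,r)\,W_{\omega\omega}(0,0)\,\Phi_\omega(s,r').$$
The blocks $W_{\omega\omega}(0,0)$ decay rapidly in $\omega$, since $W^E$ is smooth. By Lemma 5.1 we may integrate term by term, and we obtain
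$$(2s-1)\int_E\operatorname{tr}W^E(z,z)\,dz=\sum_{\omega}\operatorname{tr}\big(\dot\Lambda_\omega W_{\omega\omega}(0,0)\big).\tag{20}$$

By Lemma 5.2, $W_{\omega\omega}(0,0)=S_{\omega\omega}-S^E_\omega$. Here $S_{\omega\omega}$ is the diagonal block of $S(s)$, and in the coordinates $(r,x)$,
$$S^E_\omega=\int_{\mathbb R}G_s\big((0,0),(0,x)\big)e^{iA_\omega x}\,dx.$$
Summed over all ends, the blocks $S_{\omega\omega}$ contribute $\operatorname{Tr}(\dot\Lambda S)$ to (20). It remains to identify $S^E_\omega$.

For a funnel, the single layer potential of $e^{iA_\omega x}v$ on the cylinder is even in $r$ and moderate. Its radial derivative jumps by $-e^{iA_\omega x}v$ at $r=0$. Hence $S^E_\omega=(2\Lambda_\omega)^{-1}$.

For a cusp, the Fourier transform of $G_s(i,i+x)$ at $\omega$ is $I_\nu(|\omega|)K_\nu(|\omega|)$ if $\omega\ne0$, and $1/(2s-1)$ if $\omega=0$ [I, Chapter 5]. This number is the only eigenvalue of $S^E_\omega$. The only eigenvalue of $\dot\Lambda_\omega$ is $\dot\Lambda(s,\omega)$ if $\omega\neq0$, and $1$ if $\omega=0$. Both matrices are polynomials in $N_\omega$, so these eigenvalues determine $\operatorname{tr}(\dot\Lambda_\omega S^E_\omega)$.

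Comparing (19) and (20) with (18) proves the proposition. ∎

### 6.2. Funnels

**Lemma 6.3.** *For a funnel $E$, the number $\operatorname{Res}_{s_0}\mathcal B_E-\sum_\omega\deg_{s_0}\Lambda_\omega$ equals the summand of $E$ in $\operatorname{fun}(s_0)$.*

*Proof.* Fix $\omega\in\Omega_E$, and write $N=N_\omega$ and $\varepsilon=s-s_0$. Put
$$a_\pm=\begin{cases}1,&s_0\pm i\omega\in-2\mathbb N_0,\\-1,&s_0\pm i\omega\in-1-2\mathbb N_0,\\0,&\text{otherwise.}\end{cases}$$
By (12),
$$\Lambda_\omega(s)=U(s)(\varepsilon+iN)^{a_+}(\varepsilon-iN)^{a_-},$$
with $U$ holomorphic and invertible near $s_0$. Also,
$$\operatorname{ord}_{s_0}Z_E=\sum_\omega(|a_+|+|a_-|)\dim V_\omega.$$
So $\omega$ contributes $b\dim V_\omega$ to $\operatorname{Res}_{s_0}\mathcal B_E$, where $b$ is the number of signs with $a_\pm=-1$.

If $\{a_+,a_-\}\ne\{1,-1\}$, then $\Lambda_\omega$ or its inverse is holomorphic at $s_0$. By (4), $\deg_{s_0}\Lambda_\omega=b\dim V_\omega$, and the net contribution is zero.

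If $\{a_+,a_-\}=\{1,-1\}$, then
$$U^{-1}\Lambda_\omega=1+2\sum_{j\ge1}(\pm iN)^j\varepsilon^{-j}.$$
The block matrix of its polar coefficients factors through $N$ and has $\pm2iN$ as its first block. So the degree is $\operatorname{rank}N$, and the net contribution is
$$\dim V_\omega-\operatorname{rank}N=\dim\ker\big(\chi(g_E)-e^{i\omega\ell_E}\big).$$
This case occurs exactly when $s_0\pm i\omega$ are non-positive integers of opposite parity. That means $s_0=\frac12-k$ with $k\ge1$, and $i\omega=s_0+j$ with $0\le j\le2k-1$. ∎

### 6.3. Cusps

**Lemma 6.4.** *For a cusp $E$, the function $\mathcal B_E$ extends meromorphically to $\mathbb C$. Given $s_0$, if $\ell_E$ is sufficiently small, then*
$$\operatorname{Res}_{s_0}\mathcal B_E-\sum_\omega\deg_{s_0}\Lambda_\omega=\begin{cases}(2n+1)\,\ell_E\dim V/2\pi,&s_0=-n,\ n\in\mathbb N_0,\\-\dim V_E,&s_0\in\frac12-\mathbb N_0,\\-\operatorname{rank}N_E^{2k},&s_0=\frac12+k,\ k\in\mathbb N,\\0,&\text{otherwise.}\end{cases}$$

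*Proof. Nonzero modes.* As $\ell_E\to0$, the least modulus of a nonzero element of $\Omega_E$ tends to infinity. For small $\ell_E$ we therefore have $K_{s_0-1/2}(|\omega|)\ne0$ for all $\omega\ne0$. These modes then contribute neither residues nor degrees.

*The function $C_E$.* For $a>2$, integrating the series in (5) gives $H_s(a)=\sum_{k\ge0}b_k(s)a^{1-2s-2k}$, where
$$b_k(s)=\frac{(-1)^k\,4^{s+k}\,(2s-1)\,\Gamma(s+k)^2}{4\pi\,k!\,(2s+2k-1)\,\Gamma(2s+k)}.$$
The only poles of $b_k$ are simple poles at the integers $s\le-k$. Direct evaluation gives
$$b_0(\tfrac12)=\tfrac12,\qquad b_k(\tfrac12-k)=1\quad(k\ge1),\qquad\operatorname{Res}_{-n}b_n=\frac{2n+1}{2\pi}.$$

The formula $H_s(a)=H_s(3)+(2s-1)\int_a^3G_s(i,i+u)\,du$ continues $H_s(a)$ meromorphically for all $a>0$, with Laurent coefficients that are real-analytic in $a$. For $M\in\mathbb N$, consider the remainder
$$H_s(a)-\sum_{k\le M}b_k(s)a^{1-2s-2k}.$$
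It is holomorphic in $\operatorname{Re}s>-M$ for $a>2$, hence for all $a>0$ by analyticity. It is $O(a^{-1-2\operatorname{Re}s-2M})$ as $a\to\infty$, locally uniformly in $s$. Since $|\operatorname{tr}\chi(g_E^n)|\le\dim V$, we obtain on this half-plane
$$C_E(s)=\sum_{k\le M}b_k(s)\,\ell_E^{1-2s-2k}\,D(2s+2k)+\text{holomorphic},\qquad D(u):=\sum_{n\ne0}\frac{\operatorname{tr}\chi(g_E^n)}{|n|^u}.$$

The function $D$ is the sum of $\operatorname{Li}_u(\lambda)+\operatorname{Li}_u(\lambda^{-1})$ over the eigenvalues $\lambda$ of $\chi(g_E)$, counted with algebraic multiplicity. So its only possible pole is a simple one at $u=1$, with residue $2\dim V_E$. Moreover, $D(0)=-\dim V$ and $D(-2j)=0$ for $j\ge1$. The residues of $C_E$ are therefore:

- $\frac12\dim V_E$ at $s=\frac12$;
- $\dim V_E$ at $s=\frac12-k$, for $k\ge1$;
- $-(2n+1)\,\ell_E\dim V/2\pi$ at $s=-n$, for $n\ge0$.

There are no other poles. The term $\dim V_E/(2s-1)$ supplies a further $\frac12\dim V_E$ at $s=\frac12$.

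*The zero mode.* By (14), $\Lambda_0$ is holomorphic outside $\frac12+\mathbb N$. Let $s_0=\frac12+k$ with $k\ge1$, and let $\Pi$ be a projection of $V_E$ with kernel $\ker N_E^{2k}$. The terms of (14) that are singular at $s_0$ have simple poles and contain the factor $N_E^{2k}$. Hence
$$\widetilde\Psi(s,r)=\Psi(s,r)\big(1-\Pi+(s-s_0)\Pi\big)$$
is holomorphic near $s_0$.

In $\widetilde\Psi(s_0,r)v$, the coefficient of $e^{(1-s_0)r}$ is $(1-\Pi)v$. The coefficient of $e^{(1-s_0+2k)r}$ is a nonzero multiple of $N_E^{2k}\Pi v$. For $v\ne0$ we thus obtain a nonzero solution of (11), whose Cauchy data cannot vanish.

Put $Q_0=\widetilde\Psi(\cdot,0)$ and $Q_1=-\partial_r\widetilde\Psi(\cdot,0)$. We have just shown that $Q_0(s_0)$ and $Q_1(s_0)$ have no common kernel. So there are holomorphic matrices $Y_0,Y_1$ with $Y_0Q_0+Y_1Q_1=1$ near $s_0$. The identities
$$\Lambda_0=Q_1Q_0^{-1},\qquad Q_0^{-1}=Y_0+Y_1\Lambda_0$$
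show that
$$\deg_{s_0}\Lambda_0=\deg_{s_0}Q_0^{-1}=\operatorname{ord}_{s_0}\det Q_0=\operatorname{rank}\Pi=\operatorname{rank}N_E^{2k}.$$
Collecting the three computations proves the lemma. ∎

### 6.4. Proof of Theorem 6.1 and consequences

*Proof of Theorem 6.1.* Fix $s_0$, and choose the cusps so small that Lemma 6.4 applies. For $u>0$ we have
$$\frac{\cosh(u/2)}{\cosh u-\cos\theta}=\sum_{n\ge0}e^{-(n+\frac12)u}\sum_{|j|\le n}e^{ij\theta}.$$
Inserting this for $u\ge1$ continues $\mathcal E_{\mathfrak e}$ meromorphically, with at most simple poles at the points $-n$, $n\in\mathbb N_0$. By orthogonality of characters,
$$\operatorname{Res}_{-n}\mathcal E_{\mathfrak e}=\sum_{|j|\le n}\dim\ker\big(\chi(g_{\mathfrak e})-e^{2\pi ij/q_{\mathfrak e}}\big)-\frac{(2n+1)\dim V}{q_{\mathfrak e}}.\tag{21}$$
The term with $\psi$ in Proposition 6.2 has residue $(2n+1)|K|\dim V/2\pi$ at $-n$, and no other poles.

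All terms of Proposition 6.2 are now known to be meromorphic, so the identity holds on $\mathbb C$. Take residues at $s_0$ and use (17) together with Lemmas 6.3 and 6.4. This produces $m_\chi(s_0)+\operatorname{fun}(s_0)-\operatorname{cusp}(s_0)$. If $s_0=-n$, it produces in addition
$$\frac{(2n+1)\dim V}{2\pi}\Big(|K|+\sum_{\text{cusps}}\ell_E\Big)-\sum_{\mathfrak e}\operatorname{Res}_{-n}\mathcal E_{\mathfrak e}.\tag{22}$$
By (3) and (21), this equals $\operatorname{top}(-n)$. ∎

For a function $d\colon\mathbb C\to\mathbb Z$ with $\sum_{|s|\le r}|d(s)|=O(r^2)$ as $r\to\infty$, let
$$\mathcal P_d(s)=s^{d(0)}\prod_{\mu\ne0}\Big(\big(1-\tfrac s\mu\big)\,e^{s/\mu+s^2/(2\mu^2)}\Big)^{d(\mu)}.$$

**Corollary 6.5.** *Under the hypotheses of Theorem 6.1, the following hold.*

1. *Apart from finitely many non-positive integers, all poles of $Z(\cdot,\chi)$ lie in $\frac12+\mathbb Z$. A pole $s_0\in\frac12+\mathbb Z$ has order at most $\operatorname{cusp}(s_0)$.*
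2. *A point $s\notin\frac12\mathbb Z$ is a resonance if and only if $\mathcal L_{s,\chi}$ has the eigenvalue $1$.*
3. *We have $\sum_{|s|\le r}m_\chi(s)=O(r^2)$ as $r\to\infty$.*
4. *There is a polynomial $q$ of degree at most $2$ such that*
$$Z(s,\chi)=e^{q(s)}\,\mathcal P_{m_\chi}(s)\,\mathcal P_{\rm top}(s)\,\mathcal P_{\rm fun}(s)\prod_{\text{cusps }E}\frac{\Gamma(s-\frac12)^{\dim V_E}}{\prod_{k\ge1}(s-\frac12-k)^{\operatorname{rank}N_E^{2k}}}.$$

*Proof.* The residues (21) are bounded in $n$. By (22), $\operatorname{top}(-n)$ is thus $O(n+1)$ and is positive for large $n$. Since $m_\chi$ and $\operatorname{fun}$ are non-negative, this proves (1). Statement (2) follows from Theorems 4.2 and 6.1.

The function $\operatorname{cusp}-\operatorname{top}$ is bounded above and supported in $\frac12\mathbb Z$. So for some $M\in\mathbb N$, the function $\sin(2\pi s)^MZ(s,\chi)$ is entire and vanishes at every $s_0$ to order at least $m_\chi(s_0)$. By Theorem 4.2 and the maximum principle, it is bounded by $e^{C(1+|s|)^2}$ on all of $\mathbb C$. Jensen's formula gives (3). Hadamard's factorization theorem and Theorem 6.1 give (4). ∎

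## 7. Hecke triangle groups and other examples

**Unitary twists.** If $\chi$ is unitary, then $\operatorname{fun}=0$ and all $N_E$ vanish. For infinite area, Corollary 6.5 then takes the form of the factorization in [DP, Theorem A]. For a Hecke triangle group with one cusp, a pole in $\frac12-\mathbb N_0$ has order at most $\dim\ker(\chi(g_E)-1)$. The bounds in [P1] are four times this number for finite area and twice this number for infinite area.

**Additional poles.** Let $\chi$ be the restriction of the three-dimensional irreducible representation of $\mathrm{PSL}_2(\mathbb R)$. At each cusp, $N_E$ is a single Jordan block of size $3$. So $\operatorname{cusp}(\frac32)$ is the number of cusps. On the other hand, the Euler product shows that
$$Z(s,\chi)=Z(s-1)Z(s)Z(s+1),$$
where $Z(s)$ is the untwisted zeta function. For the modular group, $Z(s)$ has a simple pole at $\frac12$. Hence $Z(s,\chi)$ has a simple pole at $\frac32$, and the bound in Corollary 6.5(1) is attained.

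**Additional zeros.** Let $X$ be a sphere with three funnels, and let $\chi$ be any character with $\chi(g_E)=e^{\ell_E/2}$ for one funnel $E$. Then $\operatorname{fun}(\frac12-k)\ge1$ for every $k\ge1$. So $Z(\cdot,\chi)$ vanishes at each of $-\frac12,-\frac32,\dots$, to an order strictly greater than the resonance multiplicity.
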